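\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\p}{\partial}
\newcommand{\IA}{\mathbb A}
\newcommand{\IN}{\mathbb N}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
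\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}

\begin{document}

\title[Resolution of the cotangent sheaf]
{A short proof of resolution of the cotangent sheaf in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E15, 32S45; Secondary 14E05, 32S20}
\keywords{Hsiang-Pati coordinates, logarithmic Fitting ideals, functorial
principalization, logarithmic vector fields}

\begin{abstract}
Belotto da Silva, Bierstone, Grandjean and Milman proved that an algebraic or
analytic variety of dimension at most three can be resolved by admissible
blowings-up so that its pulled-back cotangent sheaf is locally generated by
differentials of monomials. We give a short proof of their theorem. The
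inductive step, which originally required normal forms, a secondary invariant
and a long analysis of charts, becomes three applications of ordinary
principalization to globally defined ideals. The method also principalizes the
logarithmic Fitting ideal of $2\times2$ minors, by global blowings-up, in every
dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

This article is about putting the differentials of a singular variety into
monomial form. Throughout, $X_0$ is a reduced variety, which may be algebraic
over a field of characteristic zero, complex-analytic or real-analytic. A
\emph{resolution of singularities} of $X_0$ is a proper morphism
$\s: X\to X_0$ from a smooth variety, which is an isomorphism over the smooth
locus, and for which $E=\s^{-1}(\Sing X_0)$, taken reduced, is a simple normal
crossings divisor. We write $n=\dim X$, and denote by $\cM_X\subset\Omega^1_X$
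the submodule generated by the pull-backs of the $1$-forms of $X_0$.

\begin{conjecture}[Youssin \cite{Y}; see \cite{BBGM}]\label{conj:main}
Some resolution of singularities of $X_0$ has the following property. At every
point of $X$ there are analytic or \'etale coordinates
$(u,v)=(u_1,\dots,u_s,v_1,\dots,v_{n-s})$, with $E=(u_1\cdots u_s=0)$, in which
$\cM_X$ is generated by
\[
d(u^{\al_i}),\quad 1\le i\le s,\qquad\text{and}\qquad
d(u^{\be_j}v_j),\quad 1\le j\le n-s.
\]
Here $\al_i,\be_j\in\IN^s$, the $\al_i$ form a basis of $\IQ^s$, and any two of
the $n$ exponents are comparable in the componentwise order.
\end{conjecture}

Such coordinates are named after Hsiang and Pati, who constructed them for
isolated surface singularities in their work on $L^2$-cohomology \cite{HP}; see
also Pardon and Stern \cite{PS}. Call a blowing-up \emph{admissible} if its
centre is smooth and has normal crossings with the exceptional divisor. Our
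purpose is to give a short proof of the main theorem of Belotto da Silva,
Bierstone, Grandjean and Milman \cite{BBGM}.

\begin{theorem}\label{thm:main}
If $\dim X_0\le3$, then Conjecture \ref{conj:main} holds, with $\s$ a composite
of admissible blowings-up.
\end{theorem}

As in \cite{BBGM}, a composite of blowings-up of a noncompact analytic variety
means a morphism that is a finite composite over each relatively compact open
set.

Following \cite{PS,BBGM}, we work with the ideals $\cI_k$ of $k\times k$ minors
of the logarithmic Jacobian matrix of $\s$. Hsiang-Pati coordinates exist once
every $\cI_k$ is locally generated by one monomial in $u$. This is easy to
arrange for $\cI_1$ and $\cI_n$. The difficulty is $\cI_2$, which does not
transform by pull-back under blowing up. It occupies Sections 4--7 of
\cite{BBGM}. There $\s$ is put in Weierstrass form, its coefficients are
prepared by induction on a secondary invariant, and an invariant $\rho$ due to
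Cutkosky \cite{Cut} is lowered by examining charts case by case. Much of that
work is needed because the natural centres are only locally defined.

We replace all of this by Sections \ref{sec:deriv} and \ref{sec:three} below.
Each ideal that we principalize is defined without coordinates, and no chart of
a blowing-up is examined. A variant of the argument gives a further result.

\begin{theorem}\label{thm:any}
In every dimension $n\ge2$, there is a resolution of singularities by
admissible blowings-up for which $\cI_1$, $\cI_2$ and $\cI_n$ are principal
monomial ideals.
\end{theorem}

The closest earlier result in arbitrary dimension is due to Jiang \cite{J}, who
principalizes $\cI_1$ and $\cI_2$, for a wider class of morphisms, by families
of \emph{local} blowings-up.

\subsection{Outline of the paper}
Section \ref{sec:log} recalls the standard desingularization theorems and
deduces our main tool: a logarithmic vector field that preserves an ideal lifts
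to its functorial principalization. This principle is known; compare
\cite[\S4]{Be} and \cite[\S4]{GKK}. Section \ref{sec:red} reduces the problem to
principalizing $\cF=\cI_2$ along one fibre of $\s$. The ideas of that reduction
come from \cite[\S\S2--3]{BBGM}, but we give complete proofs and assume no
result of that paper.

Let $\cD^j\cF$ be the ideal generated by the logarithmic derivatives of $\cF$
of order at most $j$. In Section \ref{sec:deriv} we arrange that $\cD^r\cF$ is
a principal monomial ideal $\cP$ for some $r$. (The least such $r$ is the
maximum of $\rho$.) To lower $r$, we define ideals $\cC$ and $\cN$ by
\begin{equation}\label{eq:CN}
\cD^{r-1}\cF=\cP\cdot\cC,\qquad
\cN=\sum_{j=0}^{r-1}\cC^{j+1}\cdot\cD^j\cF .
\end{equation}
Thus $\cC$ is an ideal of maximal contact, and $\cN$ is, up to the factor
$\cP\cC$, a logarithmic version of W{\l}odarczyk's homogenized ideal \cite{W}.
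The proof rests on two observations about the new Fitting ideal $\cF'$ after
blowing up.
\begin{enumerate}
\item If $\cC$ becomes principal, and the logarithmic vector fields with
coefficients in $\cC$ lift, then $\cN\subset\cD^{r-1}\cF'$. It is therefore
enough to make $\cF'+\cN$ principal monomial.
\item Once $\cN$ is principal monomial, these vector fields preserve
$\cF'+\cN$. Moreover, modulo $\cN$, the ideal $\cF'$ is the coefficient ideal
of a family of $3$-forms, and in dimension three such an ideal transforms by
pull-back, up to a monomial.
\end{enumerate}
Section \ref{sec:three} completes the proof of Theorem \ref{thm:main} in this
way. Section \ref{sec:any}, which is not needed for that proof, establishes
Theorem \ref{thm:any}.

\subsection{An example}
For the morphism $\s=(u^2,\,u^3(v^2+uw),\,u^4v)$ of \cite[\S1]{BBGM}, with
$E=(u=0)$, we have $\cF=u^5(u,v)$, $r=1$, $\cC=(u,v)$ and $\cN=u^5(u,v)^2$.
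Blowing up $(u=v=0)$ principalizes $\cN$. In the chart $u=x$, $v=xy$, we get
$\cN=(x^7)\subset\cF'=(x^6)$. In the chart $u=xy$, $v=y$, we get
$\cN=(x^5y^7)\subset\cF'=x^5y^6(x,y)$. Blowing up $(x=y=0)$ then makes the
Fitting ideal principal monomial.

\section{Logarithmic forms and vector fields}\label{sec:log}

Ideals are coherent ideal sheaves, $V(\cJ)$ is the zero set of $\cJ$, and
points are closed points. We assume that $X$ has pure dimension $n$; otherwise
its parts of different dimensions are treated separately. We work in the
algebraic or complex-analytic category. The real-analytic case is covered by
Remark \ref{rem:real}.

\subsection{Logarithmic Fitting ideals}\label{subsec:fit}
Coordinates $(u,v)$ centred at $a\in X$ are \emph{adapted} if
$E=(u_1\cdots u_s=0)$ near $a$. Put $\La^p_X=\Omega^p_X(\log E)$, so that
$\La^1_X$ has local basis $du_i/u_i$, $dv_j$. Its dual $\cT_X$ is the sheaf of
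vector fields tangent to $E$. Coefficients and values of forms are always taken
in such logarithmic bases. For $1\le k\le n$, the \emph{logarithmic Fitting
ideal} $\cI_k=\cI_k(X)$ is generated by the coefficients of the forms
$df_1\wedge\dots\wedge df_k$, where the $f_i$ are pulled back from $X_0$. (It
is denoted $\cF_{n-k}(\s)$ in \cite{BBGM}.) Clearly $V(\cI_k)\subset E$.

A \emph{monomial} is a germ $u^\al$ times a unit, and an ideal is
\emph{principal monomial} if it is locally generated by one monomial. If a
product of ideals is principal monomial, then so is each factor. If $m$ is a
monomial, then $dm/m\in\La^1_X$. Hence every section of $\cT_X$ preserves the
ideal $(m)$, and $d(m\La^p_X)\subset m\La^{p+1}_X$.

By a \emph{modification} $\tau:X'\to X$ we mean a composite of admissible
blowings-up with centres over $E$; we equip $X'$ with $E'=\tau^{-1}(E)$.
Functions, forms and ideals keep their names when pulled back to $X'$.
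Monomials pull back to monomials, and logarithmic forms to logarithmic forms.
In particular, $\cI_k(X')\subset\cI_k(X)\cO_{X'}$. Moreover, locally,
\begin{equation}\label{eq:top}
\tau^*\La^n_X=\kappa\cdot\La^n_{X'}\qquad\text{for some monomial }\kappa,
\end{equation}
because $\tau$ is an isomorphism off $E'$. So if $\cI_n$ is principal monomial,
it remains so after any modification.

\subsection{Principalization and lifting of vector fields}
We use the following standard results, which hold in the algebraic and analytic
categories; see \cite{BM1} and \cite[Theorems 1.1 and 1.3]{BM2}. The divisor
$E$ is regarded as a family of smooth hypersurfaces $E_i$, ordered by their
time of creation.

\begin{theorem}\label{thm:BM}
\textup{(1)} $X_0$ has a resolution of singularities that is a composite of
admissible blowings-up.

\textup{(2)} To each smooth variety $X$ with an ordered simple normal crossings
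divisor $E$, and each ideal $\cJ$ with $V(\cJ)\subset E$, one can assign a
modification $\tau:X'\to X$, with centres over $V(\cJ)$, on which $\cJ$ becomes
principal monomial. The assignment is functorial: if $\psi:W\to X$ is smooth,
then the morphism assigned to $(W,\psi^{-1}E,\psi^*\cJ)$ is the base change of
$\tau$ by $\psi$.
\end{theorem}

We say that a local section $\zeta$ of $\cT_X$ \emph{lifts} to a modification
$X'$ if it extends across $E'$ as a section of $\cT_{X'}$. We denote the
extension by $\zeta$ too.

\begin{lemma}\label{lem:lift}
Let $\cJ$ be an ideal with $V(\cJ)\subset E$. There is a modification
$\tau:X'\to X$ such that:
\begin{enumerate}
\item $\cJ$ becomes principal monomial on $X'$;
\item all centres lie over the set where $\cJ$ is not principal monomial;
\item every local section $\zeta$ of $\cT_X$ with $\zeta(\cJ)\subset\cJ$ lifts
to $X'$.
\end{enumerate}
\end{lemma}

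\begin{proof}
Divide $\cJ$ by its largest principal monomial factor. This does not change the
sections of $\cT_X$ that preserve it. Theorem \ref{thm:BM}(2) now gives a
modification $\tau$ satisfying (1) and (2).

Let $\zeta$ be as in (3), defined near a point $a$. Let
$\pi:X\times\IA^1\to X$ be the projection, and $\ep$ the coordinate on the line
$\IA^1$. We claim that there are an analytic or \'etale neighbourhood $W$ of
$(a,0)$ and a morphism $\psi:W\to X$ such that
\begin{equation}\label{eq:flow}
\psi^*g\equiv g+\ep\,\zeta g \pmod{\ep^2}\ \text{ for all }g,\qquad
\psi^*\cJ=\pi^*\cJ,\qquad \psi^{-1}E_i=\pi^{-1}E_i .
\end{equation}
Consider the formal flow $\psi^*g=\sum_k\ep^k\zeta^k(g)/k!$. If $f_1,\dots,f_l$
generate an ideal preserved by $\zeta$, then
\begin{equation}\label{eq:system}
\psi^*f_j=f_j+\ep\sum_k b_{jk}f_k
\end{equation}
for some formal series $b_{jk}$. So \eqref{eq:flow} holds formally at $(a,0)$.
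In the analytic case the flow converges, which proves the claim.

In the algebraic case, let $x_1,\dots,x_N$ generate the ring of a small affine
neighbourhood of $a$, and write $\psi^*x_i=x_i+\ep\,\zeta x_i+\ep^2y_i$.
Require that the $\psi^*x_i$ satisfy the relations among the $x_i$, and that
\eqref{eq:system} hold for $\cJ$ and for the ideal of each $E_i$. This is a
finite system of polynomial equations in the unknowns $y_i$, $b_{jk}$. It has a
solution in the completed local ring of $X\times\IA^1$ at $(a,0)$, and
therefore one in the henselization, by Artin's approximation theorem
\cite[Theorem 1.10]{A}. This proves the claim.

The restriction of $\psi$ to $(\ep=0)$ is \'etale, so $\psi$ is smooth after
shrinking $W$. By \eqref{eq:flow} and functoriality, the base changes of $\tau$
by $\pi$ and by $\psi$ are the same morphism $W'\to W$. Hence $W'$ is an
analytic or \'etale neighbourhood of $\tau^{-1}(a)\times\{0\}$ in
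$X'\times\IA^1$, and $\psi$ induces a morphism $\psi':W'\to X'$. On $(\ep=0)$,
$\psi'$ agrees with the projection off $E'$, and therefore everywhere. Its
derivative in $\ep$ at $\ep=0$ is thus a regular vector field, equal to $\zeta$
off $E'$. This field preserves the pull-back of the ideal of $E$, a principal
monomial ideal with zero set $E'$, so it is tangent to $E'$.
\end{proof}

From now on, to \emph{principalize} an ideal means to apply Lemma
\ref{lem:lift} to it.

\begin{remark}\label{rem:real}
As in \cite[\S3.2]{BBGM}, we treat a real-analytic variety through a
complexification \cite{T}. The algorithms of Theorem \ref{thm:BM} commute with
complex conjugation, and so does the construction of every ideal that we
principalize. The resulting sequence of blowings-up is therefore invariant
under conjugation. Its real part is a sequence of admissible real blowings-up,
and a Fitting ideal is principal monomial at a real point if its
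complexification is. Finally, Proposition \ref{prop:HP} below holds in the
real-analytic category with the same proof.
\end{remark}

\section{Reduction to the Fitting ideal of $2\times2$ minors}\label{sec:red}

\subsection{From Fitting ideals to Hsiang-Pati coordinates}

\begin{proposition}\label{prop:HP}
If $\cI_1,\dots,\cI_n$ are principal monomial at $a\in X$, then there are
coordinates at $a$ as in Conjecture \ref{conj:main}.
\end{proposition}

\begin{proof}
Let $R$ be $\cO_{X,a}$ in the analytic case, and its henselization in the
algebraic case. In adapted coordinates, $R$ is the ring of convergent or
algebraic power series over the residue field. Let $M\subset\La$ be the
$R$-modules given by $\cM_X\subset\La^1_X$.

By induction on $k=0,\dots,n$, we construct adapted coordinates, monomials
$m_i=u^{\g_i}$ with $1=m_0\mid m_1\mid\dots\mid m_k$, and functions
$h_1,\dots,h_k$, with the following properties. Each $h_i$ is either $m_i$
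(\emph{first kind}) or $m_iv_j$ for some $j$ (\emph{second kind}); the forms
$\theta_i=dh_i/m_i$ are part of a basis of $\La$; and
\[
M_k\subset M\subset M_k+m_k\La,\qquad\text{where } M_k=\sum_{i\le k}R\,dh_i .
\]
The value $\theta_i(a)$ is $\sum_l\g_{il}\,du_l/u_l$ for the first kind, and
$dv_j$ for the second. So, when $k=n$, there are $s$ functions of the first
kind, with independent exponents, and each $v_j$ occurs exactly once. Also
$m_n\La\subset M_n$, so $M=M_n$, and the proposition follows.

The case $k=0$ is trivial. Suppose the construction is done for some $k<n$.
Write $\La=\Theta\oplus\La'$, where $\Theta=\sum_{i\le k}R\theta_i$. Since
$m_k\Theta\subset M_k$, we have $M=M_k\oplus M'$ with $M'\subset m_k\La'$. Let
$J\subset(m_k)$ be the ideal of coefficients of $M'$. Taking minors in this
decomposition gives $\cI_{k+1}R=m_1\cdots m_kJ$. Hence $J=(m)$ for some
$m=u^\g$ divisible by $m_k$, and $M\subset M_k+m\La$. Since $M$ is generated by
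exact forms, it contains a form
\[
df=\eta+m\theta,\qquad f\in R,\quad \eta\in M_k,\quad \theta\in\La',\quad
\theta(a)\ne0 .
\]

Write $f=g+me$, where $g$ is the sum of the terms of $f$ not divisible by $m$.
Both $g$ and $e$ belong to $R$, because $me$ is obtained from $f$ by removing a
Taylor polynomial in each $u_l$ in turn. Grade formal logarithmic forms by the
exponent of $u$ in their coefficients. The operator $d$ preserves degrees, so
$dg$ is the sum of the homogeneous parts of $\eta$ of degrees $\not\ge\g$. The
$dh_i$ are homogeneous. Thus $dg$ lies in the completion of $M_k$, and hence in
$M_k$. We conclude that
\begin{equation}\label{eq:me}
d(me)\in m\theta+M_k .
\end{equation}

Let $L\subset\IQ^s$ be the span of the exponents of the $h_i$ of the first
kind. If $\g\in L$, then $dm$ is a rational combination of the corresponding
forms $(m/h_i)\,dh_i$, so $dm\in M_k$. In that case we replace $e$ by $e-e(a)$,
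which preserves \eqref{eq:me}. Put $m_{k+1}=m$ and $h_{k+1}=me$. Then
$dh_{k+1}\in M$ and $\theta_{k+1}\equiv\theta\pmod\Theta$. It remains only to
bring $h_{k+1}$ to the required form.

If $e(a)=0$, then $\theta_{k+1}(a)=\sum_j(\p e/\p v_j)(a)\,dv_j$. This value is
independent of $\theta_1(a),\dots,\theta_k(a)$, so $(\p e/\p v_j)(a)\neq0$ for
some $v_j$ that does not occur in $h_1,\dots,h_k$. We replace that coordinate
by $e$.

If $e(a)\ne0$, then $\g\notin L$, and we can scale $h_{k+1}$ so that $e(a)=1$.
Choose $w\in\IQ^s$ orthogonal to $L$, with $\langle w,\g\rangle=1$. Replace
each $u_l$ by $e^{w_l}u_l$ and, for each $h_i=u^{\g_i}v_j$ of the second kind,
replace $v_j$ by $e^{-\langle w,\g_i\rangle}v_j$. Then $h_1,\dots,h_k$ keep
their expressions, $h_{k+1}$ becomes $u^\g$, and the $m_i$ change only by
units.
\end{proof}

\subsection{Reduction to a discrete set of fibres}
We write $\cJ_Y$ for the ideal of a reduced closed subvariety $Y\subset X_0$.

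\begin{proposition}\label{prop:start}
Let $n\ge2$. There are a resolution of singularities $\s$ by admissible
blowings-up, and a closed discrete set $\Ga\subset\Sing X_0$, such that:
\begin{enumerate}
\item $\cJ_\Ga\cO_X$, $\cI_1$ and $\cI_n$ are principal monomial;
\item $\cI_2$ is principal monomial outside $\s^{-1}(\Ga)$.
\end{enumerate}
Both properties persist under modifications with centres over $\Ga$.
\end{proposition}

\begin{proof}
For any resolution, $\s(V(\cI_k))$ is a closed subvariety of $\Sing X_0$, since
$\s$ is proper. Its dimension is less than $k$. Indeed, the Jacobian matrix of
the restriction of $\s$ to a stratum $(u_1=\dots=u_s=0)$ of $E$ is a submatrix
of the logarithmic Jacobian matrix. So $\s$ has rank less than $k$ on every
smooth locally closed subvariety of $V(\cI_k)$ contained in a stratum, and
generic smoothness gives the bound.

Start with the resolution of Theorem \ref{thm:BM}(1), and principalize $\cI_n$.
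By \eqref{eq:top}, $\cI_n$ is principal monomial from then on. Next, let
$Y=\s(V(\cI_2))$, and principalize $\cJ_Y\cO_X$. Finally, on the new $X$, let
$\Ga$ consist of $\s(V(\cI_1))$ and the points of $Y$ at which $Y$ is not a
smooth curve, and principalize $\cJ_\Ga\cO_X$. The following verification is
valid on the resulting $X$, and after any further modification over $\Ga$. Let
$a\in X$ and $y=\s(a)$.

Suppose that $y\in\Ga$. Then $\fm_y\cO_{X,a}$ is generated by some $t\in\fm_y$,
which is a monomial vanishing at $a$. All $df$, $f\in\fm_y$, lie in $t\La^1_X$,
and $dt/t$ does not vanish at $a$. So $\cI_1=(t)$ at $a$.

Suppose that $y\notin\Ga$. Then $\cI_1=(1)$ at $a$. If $y\notin Y$, then also
$\cI_2=(1)$. Otherwise $\fm_y=(z)+\cJ_{Y,y}$ for some $z$, and $\cJ_Y\cO_{X,a}$
is generated by some $t\in\cJ_{Y,y}$, which is a monomial vanishing at $a$. The
module $\cM_{X,a}$ is generated by $dz$ and by forms in $t\La^1_X$, so
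$\cI_2\subset(t)$. Since $\cI_1=(1)$, the value of $dz$ at $a$ is a nonzero
combination of the $dv_j$, whereas that of $dt/t$ involves some $du_i/u_i$.
Thus $dz\wedge dt/t$ does not vanish at $a$, and $\cI_2=(t)$.
\end{proof}

\section{Derivatives of the Fitting ideal}\label{sec:deriv}

Fix $\s$ and $\Ga$ as in Proposition \ref{prop:start}. \emph{All further
modifications will have centres over $\Ga$.} We can therefore treat the points
of $\Ga$ separately, and shrink $X_0$ so that $\Ga=\{y\}$. Put $Z=\s^{-1}(y)$
and $\cF_X=\cI_2(X)$. Thus $\cF_X$ is generated by the coefficients of the
closed forms
\begin{equation}\label{eq:om}
\om=df\wedge dg,\qquad f,g\in\cO_{X_0},
\end{equation}
and it is principal monomial off $Z$.

For an ideal $\cJ$, let $\cD\cJ$ be the ideal generated by $\cJ$ and all
$\zeta h$, where $\zeta\in\cT_X$ and $h\in\cJ$. The ideal $\cD^j\cF_X$ is always
computed on $X$, and $\cD^j\cF_{X'}$ on $X'$. If $\cP$ is principal monomial,
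then $\cD(\cP\cJ)=\cP\cdot\cD\cJ$. In particular $\cD\cP=\cP$, so that
\begin{equation}\label{eq:squeeze}
\cJ\subset\cP\subset\cD^j\cJ\quad\Longrightarrow\quad\cD^j\cJ=\cP .
\end{equation}

The first lemma is an analogue, for the Fitting ideal, of the classical
transformation rule for derivative ideals (cf.\ \cite[\S3]{BM2}).

\begin{lemma}\label{lem:lower}
Let $X'\to X$ be a modification, and let $\cC$ be an ideal on $X$ that becomes
locally principal on $X'$. If all local sections of $\cC\cT_X$ lift to $X'$,
then
\[
(\cC^{j+1}\cdot\cD^j\cF_X)\,\cO_{X'}\subset\cD^j\cF_{X'},\qquad j\ge0.
\]
In particular, if all local sections of $\cT_X$ lift, then
$\cF_{X'}=\cF_X\cO_{X'}$.
\end{lemma}

\begin{proof}
It is enough to consider a point $a'\in X'$ over a point $a\in Z$. Choose
$c\in\cC_a$ generating $\cC$ at $a'$, and $t\in\fm_y$ generating
$\fm_y\cO_{X,a}$. Since $dt/t$ does not vanish at $a$, the module $\cT_{X,a}$
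has a basis $\zeta_0,\dots,\zeta_{n-1}$ with $\zeta_0t=t$ and $\zeta_it=0$ for
$i>0$. For $f\in\fm_y$, every $\zeta_if$ is divisible by $t$, and
$(dt\wedge df)(\zeta_0,\zeta_i)=t\,\zeta_if$ for $i>0$. Therefore
\[
\cF_{X,a}=\big(\,t\,\zeta f:\ f\in\fm_y,\ \zeta\in\cT_{X,a},\ \zeta t=0\,\big).
\]
The same formula holds on $X'$ at $a'$, with the same $t$. If $\zeta t=0$, then
$c\zeta$ belongs to $\cT_{X',a'}$ and kills $t$. Hence
$c\,\cF_{X,a}\subset\cF_{X',a'}$, which is the case $j=0$. The general case
follows by induction from the identity
\[
c^{j+2}\,\zeta h=(c\zeta)(c^{j+1}h)-(j+1)(\zeta c)\,c^{j+1}h,
\qquad \zeta\in\cT_{X,a},\quad h\in(\cD^j\cF_X)_a .
\]
For the last assertion, take $\cC=\cO_X$ and $j=0$; the opposite inclusion
always holds.
\end{proof}

The next lemma starts the induction. Principalizing the closure of an ideal
under logarithmic derivatives is a familiar device; see \cite{ATW} and
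\cite[\S4]{J}.

\begin{lemma}\label{lem:finite}
There is a modification $X'\to X$, to which all local sections of $\cT_X$ lift,
such that $\cD^r\cF_{X'}$ is principal monomial for some $r\geq0$.
\end{lemma}

\begin{proof}
The increasing sequence $\cD^j\cF_X$ is stationary, by noetherianity. (In the
analytic case, note that it is constant off the compact set $Z$.) Its limit
$\cJ=\cD^r\cF_X$ is preserved by $\cT_X$ and is principal monomial off $Z$. Let
$X'\to X$ principalize $\cJ$. Then all local sections of $\cT_X$ lift, and
Lemma \ref{lem:lower} gives
$\cF_{X'}\subset\cJ\cO_{X'}\subset\cD^r\cF_{X'}$. Now apply \eqref{eq:squeeze}.
\end{proof}

\begin{definition}
Let $\cN$ be an ideal. A local section $\zeta$ of $\cT_X$ is
\emph{$\cN$-small} if the contraction $\iota_\zeta\om$ lies in $\cN\La^1_X$ for
every form $\om$ in \eqref{eq:om}.
\end{definition}

If an $\cN$-small field lifts to a modification, then the lift is $\cN$-small,
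because logarithmic forms pull back to logarithmic forms.

\begin{lemma}\label{lem:cartan}
If $\cN$ is principal monomial or zero, then every $\cN$-small field preserves
$\cF_X+\cN$.
\end{lemma}

\begin{proof}
Let $\zeta$ be $\cN$-small; it preserves $\cN$. Since $\om$ is closed, Cartan's
formula gives $L_\zeta\om=d\iota_\zeta\om\in\cN\La^2_X$. For
$\xi_1,\xi_2\in\cT_X$, it follows that
\[
\zeta\big(\om(\xi_1,\xi_2)\big)=(L_\zeta\om)(\xi_1,\xi_2)
+\om([\zeta,\xi_1],\xi_2)+\om(\xi_1,[\zeta,\xi_2])\in\cN+\cF_X .
\]
The functions $\om(\xi_1,\xi_2)$ generate $\cF_X$.
\end{proof}

\section{Three-dimensional case: lowering the order}\label{sec:three}

\begin{proposition}\label{prop:drop}
Suppose that $n=3$, and that $\cP=\cD^r\cF_X$ is principal monomial for some
$r\ge1$. Then there is a modification $X'\to X$, with centres over $Z$, such
that $\cD^{r-1}\cF_{X'}$ is principal monomial.
\end{proposition}

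\begin{proof}
Define $\cC$ and $\cN$ on $X$ by \eqref{eq:CN}, that is,
\[
\cD^{r-1}\cF_X=\cP\cdot\cC,\qquad
\cN=\sum_{j=0}^{r-1}\cC^{j+1}\cdot\cD^j\cF_X .
\]
Then $\cD\cC=\cO_X$. We construct $X'=X_3\to X_2\to X_1\to X$ by three
principalizations. Off $Z$ we have $\cC=\cO_X$ and $\cN=\cF_X=\cP$, so all
centres will lie over $Z$.

\medskip\noindent
\emph{Step 1. Let $X_1\to X$ principalize $\cN$.}
Then the factor $\cC$ of $\cN$ also becomes principal monomial. A section of
$\cC\cT_X$ preserves $\cC$, and therefore maps $\cC^{j+1}\cdot\cD^j\cF_X$ into
\[
\cC^{j+1}\cdot\cD^j\cF_X+\cC^{j+2}\cdot\cD^{j+1}\cF_X .
\]
For $j=r-1$, the second summand is
$\cC^{r+1}\cP=\cC^r\cdot\cD^{r-1}\cF_X$. So the sections of $\cC\cT_X$ preserve
$\cN$, and hence lift to $X_1$. They are $\cN$-small, since
$\cC\cF_X\subset\cN$.

\medskip\noindent
\emph{Step 2. Let $X_2\to X_1$ principalize $\cF_{X_1}+\cN$.}
By Lemma \ref{lem:cartan}, applied on $X_1$, the sections of $\cC\cT_X$ lift to
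$X_2$. We claim that $\cF_{X_2}+\cN$ is locally generated by at most two
monomials.

Let $a_2\in X_2$, with images $a_1\in X_1$ and $a\in X$. If $a\notin V(\cC)$,
then $\cF_X\subset\cN$ at $a$, so $\cF_{X_2}+\cN=\cN$ at $a_2$. Suppose that
$a\in V(\cC)$. Since $\cD\cC=\cO_X$, there are $v\in\cC_a$ and $\p\in\cT_{X,a}$
with $\p v=1$. Choose $c\in\cC_a$ generating $\cC$ at $a_1$, and put
\[
\xi=c\,\p,\qquad \la=dv/c .
\]
At $a_1$, the function $c$ is a monomial dividing $v$. So $\la$ is a
logarithmic form at both $a_1$ and $a_2$. The field $\xi$ is logarithmic at
both points, because it is a section of $\cC\cT_X$. Since $\la(\xi)=1$, each
form $\om$ in \eqref{eq:om} satisfies
\[
\om=\iota_\xi(\la\wedge\om)+\la\wedge\iota_\xi\om ,
\]
and the last term has coefficients in $\cN$. Hence, if $\cH_i$ is the ideal at
$a_i$ generated by the coefficients of the $3$-forms $\la\wedge\om$, then
\[
\cF_{X_i}+\cN=\cH_i+\cN\quad\text{at }a_i,\qquad i=1,2.
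\]
Because $n=3$, \eqref{eq:top} gives $\cH_2=\kappa\,\cH_1$ at $a_2$, for some
monomial $\kappa$. Therefore
\[
\cF_{X_2}+\cN=\kappa\,\cH_1+\cN=\kappa\,(\cF_{X_1}+\cN)+\cN
\quad\text{at }a_2 .
\]
Both summands on the right are principal monomial on $X_2$, which proves the
claim.

\medskip\noindent
\emph{Step 3. Let $X_3\to X_2$ principalize $\cF_{X_2}+\cN$.}
By the claim, all sections of $\cT_{X_2}$ preserve this ideal, and so they lift
to $X_3$. Lemma \ref{lem:lower} gives $\cF_{X_3}=\cF_{X_2}\cO_{X_3}$, so
$\cF_{X_3}+\cN$ is principal monomial.

\medskip
The sections of $\cC\cT_X$ have lifted through all three steps. Applying Lemma
\ref{lem:lower} to $X_3\to X$ and to each summand of $\cN$, we get
\[
\cF_{X_3}\subset\cF_{X_3}+\cN\subset\cD^{r-1}\cF_{X_3}.
\]
By \eqref{eq:squeeze}, $\cD^{r-1}\cF_{X_3}$ is principal monomial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:HP}, it suffices to make every $\cI_k$ principal
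monomial. For $n\le1$ this holds on any resolution, and for $n=2$ it follows
from Proposition \ref{prop:start}. For $n=3$, start with Proposition
\ref{prop:start}. Over each point of $\Ga$, apply Lemma \ref{lem:finite}, and
then apply Proposition \ref{prop:drop} $r$ times. This takes finitely many
admissible blowings-up over each point of $\Ga$, and makes $\cI_2$ principal
monomial. The ideals $\cI_1$ and $\cI_3$ remain principal monomial, by the last
assertion of Proposition \ref{prop:start}.
\end{proof}

\section{The Fitting ideal of $2\times2$ minors in any dimension}\label{sec:any}

The hypothesis $n=3$ was used only for the equality $\cH_2=\kappa\,\cH_1$. In
general, we replace Steps 2 and 3 by an induction on the number of independent
small vector fields. We keep the setting of Section \ref{sec:deriv}. Theorem
\ref{thm:any} follows from Proposition \ref{prop:start} and the case $\cN=0$,
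$q=0$ of the next statement.

\begin{proposition}\label{prop:any}
Let $\cN$ be principal monomial or zero, and let $\Sigma$ be the set where
$\cG_X=\cF_X+\cN$ is not principal monomial. Assume that $\Sigma\subset Z$, and
that at each point of $\Sigma$ there are $\cN$-small fields
$\zeta_1,\dots,\zeta_q$ forming part of a basis of $\cT_X$. Then there is a
modification $X'\to X$, with centres over $\Sigma$, to which all $\cN$-small
fields lift, such that $\cG_{X'}=\cF_{X'}+\cN$ is principal monomial.
\end{proposition}

\begin{proof}
We use descending induction on $q$; if $q>n$, then $\Sigma$ is empty. Call a
modification \emph{allowed} if its centres lie over $\Sigma$ and all
$\cN$-small fields lift. The condition on the $\zeta_i$ says that there are
logarithmic $1$-forms $\la_j$ with $\la_j(\zeta_i)=\delta_{ij}$. So the
hypotheses persist under allowed modifications.

Since $\cD^j\cG_X=\cD^j\cF_X+\cN$, Lemma \ref{lem:lower} holds with $\cG$ in
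place of $\cF$. The proof of Lemma \ref{lem:finite} then shows that, after an
allowed modification, $\cP=\cD^r\cG_X$ is principal monomial for some $r$. It
is enough to lower $r$, when $r\ge1$, by an allowed modification. Define $\cC$
and $\cN^+$ by
\[
\cD^{r-1}\cG_X=\cP\cdot\cC,\qquad
\cN^+=\cN+\sum_{j=0}^{r-1}\cC^{j+1}\cdot\cD^j\cG_X .
\]
Then $V(\cC)\subset\Sigma$, and off $V(\cC)$ we have $\cF_X\subset\cN^+=\cP$.

An $\cN$-small field preserves $\cG_X$, by Lemma \ref{lem:cartan}. Since
$\cT_X$ is closed under brackets, it also preserves each $\cD^j\cG_X$, and
hence $\cC$ and $\cN^+$. A section of $\cC\cT_X$ preserves $\cC$ and $\cN^+$ as
in Step 1 above. Fields of both kinds are $\cN^+$-small. Let $X_1\to X$
principalize $\cC\cN^+$; then fields of both kinds lift to $X_1$.

Suppose that $\cF_{X_1}+\cN^+$ is not principal monomial at $a_1\in X_1$. Then
the image $a$ of $a_1$ lies in $V(\cC)$. Take $\zeta_i$ and $\la_j$ at $a$, and
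take $v$, $\p$ and $c$ as in Step 2 above. Put
$\p'=\p-\sum_j\la_j(\p)\zeta_j$. Then $\la_j(\p')=0$, and $\p'v$ is a unit,
because each $\zeta_jv\in\cC_a$ vanishes at $a$. At $a_1$, the pairing of the
$\cN^+$-small fields $\zeta_1,\dots,\zeta_q,c\,\p'$ with the logarithmic forms
$\la_1,\dots,\la_q,dv/c$ is therefore triangular, with units on the diagonal.

Thus $(X_1,\cN^+)$ satisfies the hypotheses with $q+1$ in place of $q$. By
induction, there is a modification $X'\to X_1$, with centres over $V(\cC)$, to
which fields of both kinds lift, and on which $\cF_{X'}+\cN^+$ is principal
monomial. The composite $X'\to X$ is allowed, and Lemma \ref{lem:lower} gives
\[
\cG_{X'}\subset\cF_{X'}+\cN^+\subset\cD^{r-1}\cG_{X'} .
\]
By \eqref{eq:squeeze}, $\cD^{r-1}\cG_{X'}$ is principal monomial.
\end{proof}

\end{document}
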